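# Dead-end models of set theory: all uncountable cardinalities, and ω-standard examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model of ZF is a *dead end* if it has no proper end extension satisfying ZF. Enayat proved that every countable model of ZF has a dead-end elementary extension of size $\aleph_1$. His models have nonstandard natural numbers, and he asked whether an ω-standard dead end exists. We prove in ZFC that every model $M$ of ZF has dead-end elementary extensions of every uncountable size $\ge|M|$. Under CH, every countable ω-model of ZFC has an ω-standard dead-end elementary extension. From large cardinals, without CH, we obtain dead ends having a prescribed $V_\alpha$ as an initial segment.

## 1. Introduction

We work in ZFC. Models need not be well-founded. A model $N$ *end extends* $M$ if $M$ is a substructure of $N$ and no element of $M$ acquires a new member in $N$. It is a *rank extension* if, moreover, all new elements have rank above the ordinals of $M$. An *ω-model*, or *ω-standard* model, is one whose natural numbers are standard.

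### Previous results

Keisler and Morley [7] proved that every countable model of ZF has a proper elementary end extension. So dead ends are uncountable. Kaufmann [6] and Enayat [2] constructed models of ZFC with no proper rank extension to a model of ZFC. Such models can be ω-standard [3, Remark 5.22], but they may still have generic extensions. Dead ends were first constructed in [3].

**Theorem (Enayat [3, Theorems C and 5.18]).** *Every countable model of ZF has an elementary extension of cardinality $\aleph_1$ that is a dead end.*

The October 2026 survey [4] records this as the strongest result in this direction. Its proof relies on the natural numbers of the model having uncountable cofinality. Enayat asks [3, Question 5.21] whether some ω-standard model of ZF(C) has no proper end extension to a model of ZF(C).

### New results

**Theorem 1.** *Let $M$ be any model of ZF and let $\lambda\ge |M|$ be an uncountable cardinal. Then $M$ has an elementary extension of cardinality $\lambda$ that is a dead end.*

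This range of cardinals is optimal. The proof does not use Enayat's theorem, and it needs neither forcing nor completeness for infinitary logic.

**Theorem 2.** *Assume CH. Every countable ω-model of ZFC has an ω-standard elementary extension of cardinality $\aleph_1$ that is a dead end.*

**Theorem 3.** *Suppose that $V_\theta$ satisfies ZFC + "there is a proper class of strongly compact cardinals", and let $\alpha<\theta$. There is a dead end that has $V_\alpha$ as a rank-initial segment and satisfies the same sentences as $V_\theta$ with parameters from $V_\alpha$.*

The hypothesis of Theorem 3 holds if $\theta$ is an inaccessible limit of strongly compact cardinals. Thus large cardinals answer Enayat's question positively, by a model containing every real. Under CH the answer is positive as soon as ZF has an ω-model at all. I do not know whether the existence of an ω-model suffices by itself. However, Theorem 2 cannot be proved in ZFC alone, nor extended to models of ZF.

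**Proposition 4.** *Suppose that ZF has an ω-model.*

1. *Under $\mathrm{MA}_{\aleph_1}$, some countable ω-model of ZFC has no ω-standard dead-end elementary extension.*
2. *Some countable ω-model of ZF has no ω-standard dead-end elementary extension.*

## 2. Ruling out rank extensions

"Definable" always allows parameters. We identify the well-founded part of a model with its transitive collapse. In expressions such as $X\cap b$, an element $b$ of a model stands for the set of its members. Let $M\models\mathrm{ZF}$ and $X\subseteq M$.

- $X$ is *coded* in $M$ if it is the set of members of an element of $M$.
- $X$ is a *class* of $M$ if $X\cap a$ is coded for every $a\in M$. A class need not be definable.
- $X$ is *amenable* if $(M,X)$ satisfies Separation and Collection in the expanded language.
- $X$ is a *truth predicate* if $(M,X)$ satisfies the sentence saying that $X$ obeys Tarski's clauses for all $\in$-formulas and finite assignments. This includes the nonstandard formulas, if there are any.

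Call $M$ *capped* if all its classes are amenable and none is a truth predicate. A truth predicate is correct on standard formulas. So, by Tarski's theorem, $M$ is capped if all its classes are definable.

The next argument is Enayat's [3, Theorem 4.4], building on [6]. We include it because we need Tarski's clauses for nonstandard formulas too.

**Lemma 2.1.** *Let $M$ be capped and let $N\models\mathrm{ZF}$ end extend $M$. Suppose that every $x\in N$ which is a subset of an element of $M$ belongs to $M$. Then $N=M$.*

*Proof.* For $\alpha\in\mathrm{Ord}^M$, the sequence $\langle V_\beta:\beta\le\alpha\rangle^M$ satisfies its defining recursion in $N$. So $M$ consists of the elements of $N$ whose rank lies in $M$. Also, $b\cap M$ is a class of $M$ for every $b\in N$.

Suppose $N\ne M$, and fix $\lambda\in\mathrm{Ord}^N\setminus M$. In $N$, define a partial function $v$ on pairs $t=(\varphi,m)$, where $\varphi$ is a formula and $m\in V_{\lambda+\omega}$. Let $v(t)$ be the unique ordinal $x$ with $V_{\lambda+\omega}\models\varphi(x,\lambda,m)$, when there is exactly one. The restrictions to $M$ of the relations "$v(t)=\alpha$" and "$v(t)\le v(t')$" are classes. Their disjoint union is therefore amenable. From it we can define
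$$\Gamma=\{t\in M: v(t)\text{ is defined and }v(t)\notin M\}.$$
This set is nonempty, since $\lambda$ is a value of $v$ on $M$.

Some element of $\Gamma$ has least value. Otherwise, reflection in the expanded structure gives a nonempty set $w=\Gamma\cap V_\mu\in M$ with no element of least value. Then $v[w]$ is, in $N$, a nonempty set of ordinals with no least element.

Let $\gamma=v(t_0)$ be the least value on $\Gamma$. Let $S$ be the restriction to $M$ of $N$'s satisfaction relation for $V_\gamma$. Then $S$ is a class obeying the atomic and Boolean clauses.

Suppose that, in $N$, $V_\gamma\models\exists y\,\varphi(y,m)$, where $\varphi,m\in M$. The least rank of a witness is less than $\gamma$. In the sense of $N$, it is definable in $V_{\lambda+\omega}$ from $\lambda,t_0,\varphi,m$. So it equals $v(t)$ for some $t\in M$. By the minimality of $\gamma$, it lies in $M$. Hence there is a witness in $M$. Thus $S$ is a truth predicate, a contradiction. ∎

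## 3. Extending countable models

Let $X\subseteq A\subseteq M$. We call $X$ a *trace of $M$ on $A$* if $X=D\cap A$ for some $M$-definable $D$. Otherwise $M$ *omits* the pair $(A,X)$.

We treat two settings together.

- **(F)** Models are models of ZF, and *small* means finite in the sense of the model.
- **(C)** Models are ω-models of ZFC, and *small* means at most countable in the sense of the model.

The first lemma is an omitting types argument of the kind used by Rubin; compare [3, Lemma A.2].

**Lemma 3.1.** *In either setting, let $M$ be a countable model omitting every pair in a countable family $\mathcal O$. There is a countable model $M'\succ M$ that omits every pair in $\mathcal O$ and has a small set containing all elements of $M$.*

*Proof.* Let $T$ consist of the elementary diagram of $M$, the sentence "$c$ is small", and the sentences $a\subseteq c$ for small $a\in M$. Write $Qc\,\varphi(c)$ for "every small set has a small superset $c$ with $\varphi(c)$". By compactness, $\varphi(c)$ is consistent with $T$ if and only if $M\models Qc\,\varphi(c)$.

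For $(A,X)\in\mathcal O$ and a formula $\psi(y,x)$, consider the type
$$\{\psi(a,x):a\in X\}\cup\{\neg\psi(a,x):a\in A\setminus X\}.$$
If a formula $\chi(x,c)$ consistent with $T$ implied this type over $T$, we would have
$$X=\{a\in A: M\models Qc\,\exists x\,(\chi(x,c)\wedge\psi(a,x))\}.$$
This is impossible, since $M$ omits $(A,X)$. So $T$ locally omits the type.

In setting (C), $T$ also locally omits the type of a nonstandard natural number. Indeed, if $M\models Qc\,\exists n\in\omega\,\chi(n,c)$, then $M\models Qc\,\chi(n,c)$ for some $n$. Otherwise, choose in $M$ countable sets $a_n$ witnessing the failures. Their union contradicts the hypothesis.

The omitting types theorem now gives $M'$. ∎

A *false tree* of an ω-model $M$ is a tree on $\omega$ that belongs to $M$, is well-founded according to $M$, and really has an infinite branch.

**Lemma 3.2.** *Every countable ω-model $M$ of ZFC has a countable ω-standard elementary extension with a false tree.*

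*Proof.* Each application of Lemma 3.1 adds an ordinal above all the old ones. By iteration, every countable ordinal embeds in $\mathrm{Ord}^{M'}$ for some countable ω-model $M'\succ M$. The codes of the orders $\mathrm{Ord}^{M'}$ form an analytic set. By the boundedness theorem, one of these orders has an infinite descending sequence.

Apply Lemma 3.1 once more to cover this sequence by an internally countable set of ordinals. The tree of finite descending sequences from that set, copied to $\omega$ by an internal enumeration, is a false tree. ∎

Say that an ω-model $M$ *forbids* a real $r$ if, for some real $y\in M$, the join $r\oplus y$ computes an infinite branch through a false tree of $M$. This property persists to ω-standard elementary extensions.

If $M$ forbids $r$, then no end extension $N\models\mathrm{ZF}$ of $M$ contains $r$. Such an $N$ would be an ω-model containing both the branch and a rank function for the tree.

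The next lemma is the main step towards Theorem 2. Its coding device and rank analysis come from Friedman and Hathaway's "generic coding with help" [5], which concerns forcing over transitive models. We need an *elementary* extension of an *ill-founded* model that also omits prescribed pairs.

**Lemma 3.3.** *Let $M$ be a countable ω-model of ZFC that has a false tree and omits every pair in a countable family $\mathcal O$. Let $r\in2^\omega\setminus M$. Some countable ω-model $M'\succeq M$ forbids $r$ and omits every pair in $\mathcal O$.*

*Proof.* We may assume that $M$ does not already forbid $r$. Fix $z\in2^\omega$ computing a branch through a false tree of $M$. We find $M'$ containing a real $g$ such that $r\oplus g$ computes $z$.

*Step 1: large sets.* In this step we work inside $M$. Let $t\in\omega^{<\omega}$ and $h:\omega^{<\omega}\to\omega$. For a finite or infinite sequence $u$, write $u\sqsupseteq_h t$ if $u$ extends $t$ and $u(n)\ge h(u{\restriction}n)$ whenever $|t|\le n<|u|$. The sets
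$$[t,h]=\{x\in\omega^\omega:x\sqsupseteq_h t\}$$
form a base for a topology, to which all category notions below refer. If $[u,h']\subseteq[t,h]$, then $u\sqsupseteq_h t$. The space is Baire: given a decreasing sequence of basic sets whose stems grow in length, the union of the stems lies in all of them.

Call an arbitrary set $Y\subseteq\omega^\omega$ *$t$-large* if, for some $h$, it has nonmeager intersection with every nonempty open subset of $[t,h]$. Put $\Lambda(Y)=\{t:Y\text{ is }t\text{-large}\}$. Call $S\subseteq\omega^{<\omega}$ *unavoidable from $t$* if for every $h$ there is $u\in S$ with $u\sqsupseteq_h t$. We need four facts.

**(1)** The whole space is $\emptyset$-large. A $t$-large set is $t^\frown n$-large for all sufficiently large $n$.

This follows from the Baire property and the definitions.

**(2)** If $S_0\cup S_1$ is unavoidable from $t$, then so is $S_0$ or $S_1$.

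Otherwise, take the pointwise maximum of two witnesses to failure.

**(3)** If $Y=\bigcup_{k<\omega}Y_k$ is $t$-large, then $\bigcup_k\Lambda(Y_k)$ is unavoidable from $t$.

Given $h$, increase it so that it witnesses that $Y$ is $t$-large. Some $Y_k\cap[t,h]$ is nonmeager. The Banach category theorem says that a nonmeager set is nonmeager in every nonempty open subset of some nonempty open set. So there is $[u,h']\subseteq[t,h]$ witnessing that $Y_k$ is $u$-large, and $u\sqsupseteq_h t$.

**(4)** If $S$ is unavoidable from $t$, there is a well-founded tree of extensions of $t$, with root $t$, whose leaves lie in $S$ and whose other nodes have infinitely many immediate successors.

Let $S^*$ be the set of roots of such trees. It includes $S$, and it contains every node with infinitely many immediate successors in $S^*$. For $u\notin S^*$, choose $h(u)$ so that $u^\frown n\notin S^*$ for all $n\ge h(u)$. If $t\notin S^*$, then no $u\sqsupseteq_h t$ lies in $S^*$, so $S$ is not unavoidable from $t$.

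*Step 2: extensions that code nothing.* We now work outside $M$. Fix a recursive coding $s\mapsto\#s$ of finite binary strings, and put
$$E_i=\{2\cdot\#(r{\restriction}k)+i:k<\omega\}\quad(i=0,1),\qquad E=E_0\cup E_1.$$
The set $E$ is computable from $r$. Every infinite subset of $E$ computes $r$, so no infinite subset of $E$ belongs to $M$. Call $u$ a *quiet* extension of $t$ if $u\supseteq t$ and no entry of $u$ beyond $t$ lies in $E$.

**(5)** If $S\in M$ is unavoidable from $t$ according to $M$, then $S$ contains a quiet extension of $t$.

Take the tree $R\in M$ given by (4). Start at $t$. From a non-leaf $u$, move to $u^\frown n$ for the least $n\notin E$ with $u^\frown n\in R$. Such an $n$ exists because $\{n:u^\frown n\in R\}$ is an infinite set in $M$. If this process never stopped, $r\oplus R$ would compute a branch through $R$, so $M$ would forbid $r$. Hence it stops at a leaf, which proves (5).

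*Step 3: the construction.* A *condition* is a pair $(t,Y)$ such that, in $M$, $Y$ is a $t$-large set of sequences extending $t$. A stronger condition extends $t$ and shrinks $Y$. Whenever we lengthen the stem, we discard the members of $Y$ that do not extend it. This does not affect largeness at the new stem.

Starting from $(\emptyset,(\omega^\omega)^M)$, build successively stronger conditions $(t_m,Y_m)$ by interleaving the following countably many tasks.

(a) For $n=0,1,2,\dots$, in this order, append one element of $E_{z(n)}$ to the stem. This is possible by (1).

(b) For each function $f:\omega^\omega\to\omega$ of $M$, extend the stem quietly and shrink $Y$ so that $f$ is constant on it. This is possible by (3) and (5).

(c) For each $(A,X)\in\mathcal O$, each formula $\psi$, and each function $f\in M$ with domain $(\omega^\omega)^M$, proceed as follows. Given the current condition $(t,Y)$, define in $M$
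$$Y^a=\{x\in Y:\psi(a,f(x))\},\qquad D=\{a:\Lambda(Y^a)\text{ is unavoidable from }t\}.$$
Since $D$ is definable, $D\cap A\ne X$. Choose $a\in A$ at which they differ.

- If $a\in D\setminus X$, use (5) to extend the stem quietly and shrink $Y$ into $Y^a$.
- If $a\in X\setminus D$, then $\Lambda(Y\setminus Y^a)$ is unavoidable from $t$, by (2) and (3). Use (5) to extend the stem quietly and shrink $Y$ into $Y\setminus Y^a$.

By (b), the sets $Y_m$ generate an ultrafilter on $\mathcal P(\omega^\omega)^M$. Let $M'$ be the corresponding ultrapower of $M$, formed from functions in $M$. Łoś's theorem holds because $M\models\mathrm{ZFC}$. By (b), $M'$ is an ω-model. By (c), no formula $\psi(y,[f])$ has trace $X$ on $A$, for any $(A,X)\in\mathcal O$.

The identity function represents $g=\bigcup_m t_m$. The entries of $g$ that lie in $E$ are exactly those added in (a), and their parities spell out $z$. So $r\oplus g$ computes $z$, and $M'$ forbids $r$. ∎

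## 4. A tree of models and the proof of Theorem 2

We use the weak diamond theorem of Devlin and Shelah [1], in the following form. Assume $2^{\aleph_0}<2^{\aleph_1}$. Let $F$ assign $0$ or $1$ to each pair $(\eta,Z)$ with $\eta\in2^\alpha$ and $Z\subseteq\alpha$, for $\alpha<\omega_1$. Then there is $g\in2^{\omega_1}$ such that, for all $f\in2^{\omega_1}$ and $X\subseteq\omega_1$, the set
$$\{\alpha:F(f{\restriction}\alpha,X\cap\alpha)=g(\alpha)\}$$
is stationary. Applying this principle to a tree of models is a standard method of Shelah.

**Proposition 4.1.** *Assume CH. In either setting, every countable model has an elementary extension to a model $M$ of size $\aleph_1$ such that:*

1. *If $X\subseteq M$ and $X\cap s$ is coded for every small $s\in M$, then $X$ is definable in $M$.*
2. *In setting (C), every real belongs to $M$ or is forbidden by $M$.*

*Proof.* Enumerate $2^\omega$ as $\langle r_\alpha:\alpha<\omega_1\rangle$. Let $M_\emptyset$ be the given model, first extended by Lemma 3.2 in setting (C). We build countable models $M_\sigma$ for $\sigma\in2^{<\omega_1}$. They form a continuous elementary chain along each branch and satisfy the following.

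(i) $M_{\sigma^\frown i}$ has a small set containing all elements of $M_\sigma$. In setting (C), it also contains or forbids $r_{|\sigma|}$.

(ii) Suppose $\sigma$ and $\tau$ are incomparable, with longest common initial segment $\eta$. Then every set that is a trace on $M_\eta$ of both $M_\sigma$ and $M_\tau$ is definable in $M_\eta$.

By CH, we can list $2^{<\omega_1}$ in order type $\omega_1$ with each node after its proper initial segments. We construct the models in this order. So at each step only countably many have been built.

At a node $\sigma$ of limit length, take the union. A trace of $M_\sigma$ on $M_\eta$ is already a trace of some $M_{\sigma\restriction\alpha}$ with $|\eta|<\alpha<|\sigma|$. So (ii) is preserved.

At a node $\sigma=\nu^\frown i$, let $\mathcal O$ consist of all pairs $(M_\eta,Z)$ obtained as follows: $\tau$ is an earlier node incomparable with $\sigma$, $\eta$ is their longest common initial segment, and $Z$ is a trace of $M_\tau$ on $M_\eta$ that is undefinable in $M_\eta$. This family is countable. The model $M_\nu$ omits each of these pairs, by undefinability if $\eta=\nu$, and by (ii) for $\nu,\tau$ otherwise. Apply Lemma 3.1. In setting (C), follow it by Lemma 3.3 if $r_{|\nu|}$ is not yet in the model. This gives $M_\sigma$ satisfying (i) and (ii).

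By renaming elements as we go, we may assume that $M_\sigma$ has universe $\omega\cdot(1+|\sigma|)$. Put $F(\eta,Z)=1$ exactly when $Z$ is a trace on $M_\eta$ of some $M_\sigma$ with $\sigma\supseteq\eta^\frown0$. Take $g$ from weak diamond, and let $M=\bigcup_{\alpha<\omega_1}M_{g\restriction\alpha}$. Clause 2 follows from (i).

For clause 1, suppose that $X$ satisfies the hypothesis but is undefinable. For a club of $\alpha$, the model $M_{g\restriction\alpha}$ has universe $\alpha$ and
$$(M_{g\restriction\alpha},X\cap\alpha)\prec(M,X).$$
For these $\alpha$, the set $X\cap\alpha$ is undefinable in $M_{g\restriction\alpha}$. Choose such an $\alpha$ with $F(g{\restriction}\alpha,X\cap\alpha)=g(\alpha)$.

By (i) and the hypothesis on $X$, the set $X\cap\alpha$ is a trace on $M_{g\restriction\alpha}$ of some $M_{g\restriction\beta}$ with $\beta>\alpha$. If $g(\alpha)=0$, this gives $F(g{\restriction}\alpha,X\cap\alpha)=1$, a contradiction. If $g(\alpha)=1$, then $X\cap\alpha$ is a trace of models above both immediate successors of $g{\restriction}\alpha$, contradicting (ii). ∎

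**Proof of Theorem 2.** Take $M$ from Proposition 4.1 in setting (C). All its classes are definable, so it is capped. Let $N\models\mathrm{ZF}$ end extend $M$. By clause 2, every real of $N$ belongs to $M$.

Let $x\in N$ be a subset of an element of $M$. Given a nonempty $M$-countable set $s$, take a surjection $e:\omega\to s$ in $M$. The real $e^{-1}[x]$ belongs to $N$, hence to $M$. So $x\cap s\in M$. By clause 1, $x$ is definable in $M$. By Separation and Extensionality, $x\in M$. Lemma 2.1 gives $N=M$. ∎

**Proof of Proposition 4.** If there is a Cohen real over an ω-model $M$ of ZF, the generic extension is a proper end extension satisfying ZF. The dense sets to be met are coded by reals of $M$.

For (1), start with a countable ω-model of $\mathrm{ZFC}+V=L$. In any ω-standard elementary extension $M$, each element of $\omega_1^M$ has countably many predecessors. Since $M\models\mathrm{CH}$, it has at most $\aleph_1$ reals. So $\mathrm{MA}_{\aleph_1}$ gives a Cohen real over $M$.

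For (2), the Feferman–Levy construction gives a countable ω-model of ZF in which the reals are a countable union of countable sets. An ω-standard elementary extension enlarges none of these sets. So it has only countably many reals, and there is a Cohen real over it. ∎

## 5. Internal ultrapowers and the proof of Theorem 1

Let $W$ satisfy ZFC without Power Set, formulated with Collection and the well-ordering principle. Suppose $W$ believes that $U$ is an ultrafilter on $I$. The *internal ultrapower* of $W$ by $U$ is formed from the functions in $W$ with domain $I$. By Łoś's theorem, it is an elementary extension of $W$.

An *ultrapower chain* is a continuous elementary chain in which each successor model is an internal ultrapower of its predecessor. Part (b) of the next lemma adapts the pressing-down construction of rather classless models of arithmetic; see [8, Chapter 2].

**Lemma 5.1.** *Let $\langle W_\xi:\xi\le\rho\rangle$ be an ultrapower chain.*

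(a) *If $\xi\le\eta\le\rho$ and $b\in W_\eta$, then $b\cap W_\xi$ is coded in $W_\xi$. Also, $b$ is a member of an element of $W_0$.*

(b) *Suppose $\rho$ is regular and uncountable, and $X\subseteq W_\rho$. If for every $\xi<\rho$ there is $b\in W_\rho$ with $X\cap W_\xi=b\cap W_\xi$, then $X$ is coded in $W_\rho$.*

*Proof.* (a) In a single ultrapower, the old members of $[f]$ form the old set
$$\{x\in\textstyle\bigcup\operatorname{ran}f:\{i:x\in f(i)\}\in U\},$$
and $[f]$ is a member of $\operatorname{ran}f$. Both assertions follow by induction on $\eta$.

(b) By (a), some $b_\xi\in W_\xi$ codes $X\cap W_\xi$ in $W_\xi$. By continuity and Fodor's lemma, there is $\beta<\rho$ such that $b_\xi\in W_\beta$ for unboundedly many $\xi\ge\beta$. These $b_\xi$ have the same members in $W_\beta$, so they are equal. Their common value codes $X$. ∎

**Proof of Theorem 1.** By passing to an elementary extension, assume $|M|=\lambda$. Call a subset of a model *finitely approximated* if its intersection with every finite set of that model is coded.

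Regard $T=\mathrm{Th}(M)$ as a real. The inner model $L[T]$ satisfies ZFC + CH. Apply Proposition 4.1 there, in setting (F). We obtain $K\models T$ in $L[T]$ such that every finitely approximated subset of $K$ lying in $L[T]$ is definable in $K$. Thus, for every $Y\subseteq K$ in $L[T]$, the structure $(K,Y)$ satisfies the following first-order sentences.

- (S1) If $Y$ is finitely approximated, then $Y$ is a class.
- (S2) If $Y$ is a class, then $\varphi$ holds. There is one such sentence for each instance $\varphi$ of Separation or Collection in the expanded language.
- (S3) If $Y$ is a class, then it is not a truth predicate.

In $L[T]$, choose an ultrafilter $U$ on the set of finite subsets of $K$ that contains $\{s:k\in s\}$ for every $k\in K$. Let $H=(H_\chi)^{L[T]}$ for a sufficiently large regular $\chi$.

Return to $V$. Since $M\equiv K$, compactness and the Löwenheim–Skolem theorem give a structure $W_0\equiv(H,\in,K,U)$ of size $\lambda$ with $M\preceq K^{W_0}$. Here $K$ and $U$ are constants, and $K^{W_0}$ is the structure that $K$ denotes in $W_0$.

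Form an ultrapower chain $\langle W_\xi:\xi\le\omega_1\rangle$, always using the ultrafilter denoted by $U$. Put $W=W_{\omega_1}$ and $M^*=K^W$. Then $M\preceq M^*$ and $|M^*|=\lambda$.

In $W_{\xi+1}$, the identity function represents an internally finite subset of $K$ containing all of $K^{W_\xi}$. In $H$, every finite subset of $K$ is the set of members of a $K$-finite element. So $M^*$ has an $M^*$-finite set $e_\xi$ containing all of $K^{W_\xi}$.

Let $X\subseteq M^*$ be finitely approximated. Each $X\cap e_\xi$ is coded in $M^*$, hence in $W$, and it agrees with $X$ on $W_\xi$. By Lemma 5.1(b), $X$ is coded in $W$. For each sentence in (S1)–(S3), the assertion that it holds for all $Y\subseteq K$ transfers from $H$ to $W$. Hence $(M^*,X)$ satisfies (S1)–(S3). Every class is finitely approximated, so $M^*$ is capped. By (S1), every finitely approximated subset of $M^*$ is a class.

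Finally, let $N\models\mathrm{ZF}$ end extend $M^*$. Suppose $s$ is finite in $M^*$. Then $\mathcal P(s)^{M^*}$ contains $\emptyset$ and is closed under adding an element of $s$. By induction in $N$, it is the full power set of $s$ in $N$. Therefore any $x\in N$ with $x\subseteq a\in M^*$ is finitely approximated. So it is a class, and $x=x\cap a$ belongs to $M^*$. Lemma 2.1 gives $N=M^*$. ∎

## 6. Proof of Theorem 3

We first build a capped ω-model with a large well-founded part. We then use ultrapowers at ill-founded strongly compact cardinals to rule out new subsets.

Call a class $C\subseteq\mathrm{Ord}^M$ *short* if it is unbounded and there is $\gamma\in\mathrm{Ord}^M$ with $\operatorname{otp}(C\cap d)<\gamma$ for all $d\in\mathrm{Ord}^M$. Order types are computed in $M$.

**Lemma 6.1.** *If $M\models\mathrm{ZFC}$ has no short class, then all its classes are amenable.*

*Proof.* Let $R$ be a class of pairs and let $a\in M$. For each $x\in a$ that has an $R$-witness, take the least rank of a $y$ with $(x,y)\in R$. Let $C$ be the collection of these ranks. Each $C\cap d$ can be computed in $M$ from $R\cap(a\times V_d)$, and it has order type less than $|a|^+$. So $C$ is a class. Since it is not short, it is bounded. Thus a single $V_d$ contains a witness for every $x\in a$ that has one.

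It follows that projections of classes are classes. Classes are also closed under Boolean operations, permutations of variables, and the addition of dummy variables. By induction on formulas, if $X$ is a class then every relation definable in $(M,X)$ is a class. This gives Separation. The bound on witnesses gives Collection. ∎

### The initial segment

Fix $\theta$ and $\alpha$ as in Theorem 3. We may assume $\alpha\ge\omega$. Let $T$ be the theory of $V_\theta$ with parameters from $V_\alpha$. Let $\kappa>\alpha$ be least with $V_\kappa\models T$. Then $T\in V_\kappa$, and $V_\kappa$ satisfies "there is no $d>\alpha$ with $V_d\models T$".

It suffices to find an elementary end extension of $V_\kappa$ that is a dead end. Any elementary end extension $M$ of $V_\kappa$ is an ω-model and a rank extension of $V_\kappa$. By elementarity,
$$\text{there is no }d\in\mathrm{Ord}^M\text{ above }\alpha\text{ with }V_d^M\prec M.\tag{$*$}$$
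Call the ordinals of $M\setminus V_\kappa$ *new*. Let $C_n$ be the definable club of ordinals $d$ with $V_d\prec_{\Sigma_n}V$. We record three consequences of $(*)$ for every such $M$.

**(A)** *No ordinal of $M$ above $\alpha$ lies in every $C_n$.* Taking $M=V_\kappa$, we see that $\operatorname{cf}\kappa=\omega$.

**(B)** *$M$ has no amenable truth predicate.* Otherwise, reflection for that predicate gives $d>\alpha$ with $V_d^M\prec M$.

**(C)** *Below every new ordinal $\mu$ there is a new ordinal that is strongly compact in $M$.* There is no least new ordinal $d$, since it would satisfy $V_d^M=V_\kappa\prec M$. The strongly compact cardinals of $V_\kappa$ are unbounded in $\kappa$. So the supremum in $M$ of the strongly compact cardinals below $\mu$ is new. Some new ordinal is smaller than this supremum, and hence smaller than one of these cardinals.

**Lemma 6.2.** *$V_\kappa$ has an elementary end extension $M_0$ that has no short class and whose ordinals have cofinality $\omega_1$.*

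*Proof.* Take a countable $P_0\prec V_\kappa$ whose ordinals are cofinal in $\kappa$. Iterate the Keisler–Morley theorem $\omega_1$ times, using countable models. This gives an elementary end extension $P$ of $P_0$ such that $\mathrm{Ord}^P$ has cofinality $\omega_1$ and every element of $P$ has only countably many members. If $A\in P_0$, then $\mathcal P(A)\in P_0$. So every subset of $A$ in $P$ lies in $P_0$, and is an actual subset of $A$.

Let $M_0$ be the extender ultrapower of $P$ given by the inclusion $P_0\subseteq V_\kappa$. Its elements are classes $[f,a]$, where $f$ is a function of $P$ with domain some $A\in P_0$, and $a$ is any actual member of $A$. Equality and membership are defined by the atomic cases of
$$M_0\models\varphi([f_1,a_1],\dots,[f_n,a_n])\iff(a_1,\dots,a_n)\in\{\vec x:\varphi(f_1(x_1),\dots,f_n(x_n))\}^P .$$
The set on the right lies in $P_0$, and inclusions between such sets that hold in $P$ really hold. The usual induction, using Choice in $P$ at the existential step, proves the equivalence for all $\varphi$.

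Constant functions embed $P$ elementarily in $M_0$. The map $a\mapsto[\mathrm{id}_A,a]$, for any $A\in P_0$ containing $a$, embeds $V_\kappa$ elementarily. The two embeddings agree on $P_0$, and we treat them as inclusions. Then $[f,a]=f(a)\in\operatorname{ran}f$ in $M_0$. In particular, $\mathrm{Ord}^P$ is cofinal in $\mathrm{Ord}^{M_0}$.

Let $p\in P$. Every member of $p$ in $M_0$ has the form $f(a)$, where $f:A\to p$ belongs to $P$ and $A\in P_0$. This has two consequences.

- If $p=V_\beta$ with $\beta\in P_0$, then $f\in P_0$, so $f(a)\in V_\kappa$. Hence $M_0$ end extends $V_\kappa$.
- For fixed $p$ there are only countably many such $f$, because $P_0$ is countable and each $(p^A)^P$ has countably many members in $P$.

Suppose that $C$ is a short class of $M_0$, with bound $\gamma$. We may take $\gamma\in P$. Choose an increasing sequence $\langle d_i:i<\omega_1\rangle$ from $C$, above $\alpha$, such that each interval $(d_i,d_{i+1})$ meets every $C_n$. Put $\xi_i=\operatorname{otp}(C\cap d_i)<\gamma$.

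By the second consequence, there are $i_0<i_1<\cdots$ and a single $f$ such that $\xi_{i_k}=f(a_k)$ for all $k<\omega$. The sequence $\langle a_k:k<\omega\rangle$ belongs to $V_\kappa$. So $\langle\xi_{i_k}:k<\omega\rangle$ belongs to $M_0$.

Take $d$ above all the $d_{i_k}$. Using the increasing enumeration of $C\cap d$, the model $M_0$ recovers the sequence $\langle d_{i_k}:k<\omega\rangle$. Its supremum in $M_0$ is a limit point of every $C_n$, contradicting (A). ∎

### The chain

Let $\rho=|M_0|^+$. We build an ultrapower chain $\langle M_\xi:\xi\le\rho\rangle$ of elementary end extensions of $V_\kappa$.

At stage $\xi$, choose ordinals $\delta\le\mu$ of $M_\xi$, where $\delta$ is new and strongly compact in $M_\xi$. Take the internal ultrapower by what $M_\xi$ regards as a fine $\delta$-complete ultrafilter on $\mathcal P_\delta(\mu)$. Every $b\in V_\kappa$ has size less than $\delta$, so it acquires no new members. By fineness, $M_{\xi+1}$ has a subset of $\mu$, of internal size less than $\delta$, that includes $\mu\cap M_\xi$.

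Each $M_\xi$ with $\xi<\rho$ has size $|M_0|$. By bookkeeping, we can therefore treat every such pair $(\delta,\mu)$ of the final model unboundedly often. Put $M=M_\rho$.

**Lemma 6.3.** *No $M_\xi$, for $\xi\le\rho$, has a short class.*

*Proof.* We use induction on $\xi$, starting from Lemma 6.2.

At a successor step the ultrafilter is countably complete in $M_\xi$. So $M_{\xi+1}$ is isomorphic to a definable inner model of $M_\xi$ with the same ordinals. A short class of that inner model would be a short class of $M_\xi$.

Let $\xi$ be a limit, and suppose that $C$ is a short class of $M_\xi$. By Lemma 5.1(a), $\mathrm{Ord}^{M_0}$ is cofinal in $\mathrm{Ord}^{M_\xi}$. So we may take the bound $\gamma$ in $M_0$. Fix an increasing cofinal sequence $\langle d_i:i<\omega_1\rangle$ of ordinals of $M_0$. Let $b_i\in M_\xi$ code $C\cap d_i$, and let $\beta(i)<\xi$ be least with $b_i\in M_{\beta(i)}$. Since $b_i=b_j\cap d_i$ for $i<j$, the function $i\mapsto\beta(i)$ is nondecreasing.

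We claim that it is eventually constant. Otherwise, choose $i_0<i_1<\cdots$ with $\beta(i_k)$ strictly increasing. Put $\beta=\sup_k\beta(i_k)\le\xi$, and take $j<\omega_1$ above all the $i_k$. By Lemma 5.1(a), some $b\in M_\beta$ codes $b_j\cap M_\beta$. By Extensionality in $M_\beta$, we have $b\cap d_{i_k}=b_{i_k}$ for every $k$. But $b\in M_{\beta(i_m)}$ for some $m$. Then $b_{i_{m+1}}\in M_{\beta(i_m)}$, a contradiction.

So all the $b_i$ lie in a single $M_\beta$ with $\beta<\xi$. By elementarity, $C\cap M_\beta$ is a short class of $M_\beta$. This contradicts the induction hypothesis. ∎

### Conclusion

By Lemmas 6.1 and 6.3 and fact (B), $M$ is capped. Suppose that $N\models\mathrm{ZF}$ is a proper end extension of $M$. By Lemma 2.1 and Choice in $M$, some ordinal $\lambda$ of $M$ has a subset in $N\setminus M$. Working in $N$, let $\mu\le\lambda$ be least such that some $x\subseteq\mu$ is not a member of $\mathcal P(\lambda)^M$. Fix such an $x$.

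The ordinal $\mu$ is new, because $V_\kappa$ contains every subset of each of its ordinals. By (C), choose a new $\delta<\mu$ that is strongly compact in $M$.

Let $\xi<\rho$. By construction, $M$ has a set $s\subseteq\mu$, of internal size less than $\delta$, that includes $\mu\cap M_\xi$. Its increasing enumeration $\pi$ belongs to $M$ and has domain less than $\mu$. By the minimality of $\mu$, we have $\pi^{-1}[x]\in M$. Hence $x\cap s\in M$, and this set agrees with $x$ on $M_\xi$.

By Lemma 5.1(b), $x$ is coded in $M$. So $x\in M$, a contradiction. Thus $M$ is a dead end, and Theorem 3 is proved. ∎
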